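\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}{Corollary}[section]

\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vecop}{\operatorname{vec}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\etr}{\operatorname{etr}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathcal{N}}
\newcommand{\rW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\emax}{\gamma_{\max}}
\newcommand{\emin}{\gamma_{\min}}
\newcommand{\Alpha}{\mathcal{A}}
\newcommand{\Beta}{\mathcal{B}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
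\newcommand{\SPD}[1]{\mathbb{S}^{#1}_{++}}

\begin{document}
\title{Sharp Convergence Rates of a Collapsed Gibbs Sampler for Bayesian Vector Autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the collapsed Gibbs sampler for a Bayesian vector autoregression of dimension $r$ and order $q$, with predictors and independent normal and inverse Wishart priors. Its geometric convergence rate is shown to be at most $(qr+8\kappa/27)/N$, where $N$ counts posterior degrees of freedom and $\kappa$ measures the conflict between the prior and the least squares estimate. The constant $8/27$ is optimal, and when the bound exceeds one by a fixed margin the chain can be exponentially slow. Under the conditions for which the rate was previously known to stay away from one as the sample size $n$ grows, we show that it equals $qr/N+O(n^{-2})$. We also give conditions under which the rate remains asymptotic to $qr/N$, and the chain mixes in $O(\log N)$ steps, when $q$ and $r$ grow and $qr$ is as large as any fixed fraction of $N$. The model need not be correctly specified.
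\end{abstract}

\section{Introduction}\label{sec:intro}

The output of a Markov chain Monte Carlo algorithm is informative only if the chain converges within the time it is run. Convergence complexity analysis asks how that time depends on the amount of data and the number of parameters \cite{QH19, RS15}. Such analyses usually produce an upper bound on the convergence rate and leave open how far the bound is from the truth. Here we find the rate itself for a standard sampler in time series analysis. The model is the vector autoregression with predictors (VARX),
\begin{equation}\label{eq:varx}
 Y_t=\sum_{i=1}^q\Alpha_i^\tsp Y_{t-i}+\Beta^\tsp X_t+U_t,\qquad t=1,\dots,n,
\end{equation}
where $Y_t\in\R{r}$, $X_t\in\R{p}$, and the $U_t$ are independent $\rN(0,\Sigma)$ vectors.

Let $\Pi$ be the posterior distribution of $\theta=(\Alpha_1,\dots,\Alpha_q,\Beta,\Sigma)$, and let $K_C$ be the transition kernel of the collapsed Gibbs sampler of Ekvall and Jones \cite{EJ}. Without predictors this is the usual two-component sampler \cite{KK97}. The geometric convergence rate $\rho^\star$ is the infimum of the $\rho\in[0,1]$ for which there is a finite function $M$ with
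\begin{equation}\label{eq:geo}
 \Vert K_C^h(\theta,\cdot)-\Pi\Vert_{TV}\le M(\theta)\rho^h\quad\text{for all $\theta$ and all $h\ge1$}.
\end{equation}
We take $\Vert\cdot\Vert_{TV}$ to be the largest difference in probability over measurable sets.

The main theorem in \cite{EJ}, Theorem 5.3 of the arXiv version, says that $\limsup_n\rho^\star<1$ if $p$, $q$, $r$ and the prior are fixed and the sample second moment matrix of responses, lags and predictors has eigenvalues bounded away from zero and infinity. It is proved by drift and minorization, and the resulting bound deteriorates quickly with $r$. In the ten-dimensional example in \cite{EJ}, the bound is within about $e^{-1260}$ of one. Growing $q$ and $r$ are left there as an open problem.

Our results are stated in terms of $N=n+a-p-2r-2$, where $a$ is a hyperparameter in the prior for $\Sigma$, and $\kappa$, the squared distance between the prior mean and the least squares estimate in the metric of the prior precision. The first result (Theorem \ref{thm:finite}) is the finite sample bound
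\begin{equation}\label{eq:intro1}
 \rho^\star\le\frac{qr+8\kappa/27}{N}.
\end{equation}
The second (Theorem \ref{thm:asy} and Corollary \ref{cor:asy}) is that, under the conditions in \cite{EJ},
\begin{equation}\label{eq:intro2}
 \rho^\star=\frac{qr}{N}\left\{1+O(N^{-1})\right\}.
\end{equation}
This continues to hold when $p$, $q$ and $r$ grow subject to $qr\le(1-\veps)N$ and bounds on the hyperparameters, provided either $r=o(N)$ or the prior precision is a Kronecker product. In the same range, the chain started at the least squares estimate mixes in at most $\log(Nr)/\log(N/qr)+O(1)$ steps. The third result (Proposition \ref{prop:sharp}) is that \eqref{eq:intro1} is asymptotically the exact worst case over priors with a given $\kappa$. It also shows that our threshold on $\kappa$ for $\rho^\star\sim qr/N$ is sharp.

The closest exact result we know of is by Rajaratnam and Sparks \cite{RS15}. They found the rate $d/(n+d-2)$ for regression with a scalar response, $d$ coefficients and a conjugate prior, a setting in which the posterior is available in closed form. For regression with independent priors, Brown and Khare \cite{BK26} recently obtained a strong qualitative form of uniform ergodicity. General bounds for strongly log-concave targets \cite{ALZ} do not apply here, since the posterior can be bimodal. We discuss the origins of our methods in Section \ref{sec:collapsed}.

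Section \ref{sec:model} specifies the model and priors. Section \ref{sec:collapsed} describes the sampler and gives general upper and lower bounds on its rate. Section \ref{sec:geo} treats fixed data, Section \ref{sec:asy} treats large samples and optimality, and Section \ref{sec:disc} lists what remains open.

\section{Bayesian vector autoregression with predictors}\label{sec:model}

Put $k=qr$. Let $Y\in\R{n\times r}$, $X\in\R{n\times p}$ and $Z\in\R{n\times k}$ have $t$th rows $Y_t^\tsp$, $X_t^\tsp$ and $[Y_{t-1}^\tsp,\dots,Y_{t-q}^\tsp]$. Stack the $\Alpha_i$ into $\Alpha\in\R{k\times r}$ and write $\alpha=\vecop(\Alpha)$. We condition on the predictors and the initial values, so the likelihood is that of a multivariate regression of $Y$ on $[Z,X]$. As in \cite{EJ}, the prior density is proportional to
\[
 f(\alpha)\,|\Sigma|^{-a/2}\etr(-D\Sigma^{-1}/2),\qquad f(\alpha)=\exp\{-(\alpha-m)^\tsp C(\alpha-m)/2\},
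\]
where $\etr=\exp\circ\tr$, the matrices $C$ and $D$ are positive semi-definite, and $m=\vecop(\bar\Alpha)$.

We write $\Vert\cdot\Vert$ for the Euclidean and spectral norms, $\Vert\cdot\Vert_F$ for the Frobenius norm, $\emax$ and $\emin$ for extreme eigenvalues, $\preceq$ for the Loewner order, and $\SPD{r}$ for the cone of positive definite $r\times r$ matrices. With $Q_X$ the projection onto the orthogonal complement of the columns of $X$, define
\[
 G=Z^\tsp Q_XZ,\quad s=\operatorname{rank}(G),\quad S=D+Y^\tsp Q_{[Z,X]}Y,\quad \nu=N+r+1 .
\]
We assume throughout that $X$ has full column rank, that $S$ and at least one of $C$ and $G$ are positive definite, and that $N>s\ge1$. In particular, $k$ may exceed $n$.

Let $\hat\Alpha$ be any solution of $G\hat\Alpha=Z^\tsp Q_XY$, and set $\hat\alpha=\vecop(\hat\Alpha)$, $\Delta=\bar\Alpha-\hat\Alpha$ and $\delta=\vecop(\Delta)$. The conflict between prior and data is
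\[
 \kappa=\delta^\tsp C\delta .
\]
We call the prior a \emph{Kronecker prior} if $C=C_1\otimes C_2$ with $C_1\in\SPD{r}$ and $C_2\in\SPD{k}$. Then $\kappa=\Vert C_2^{1/2}\Delta C_1^{1/2}\Vert_F^2$, and we define
\[
 \kappa_\circ=\Vert C_2^{1/2}\Delta C_1^{1/2}\Vert^2\le\kappa .
\]
For all other priors we set $\kappa_\circ=\kappa$.

Integrating out $\Beta$ and changing variables to $\Omega=\Sigma^{-1}$ gives the posterior density
\begin{equation}\label{eq:joint}
 \pi(\alpha,\Omega)\propto|\Omega|^{N/2}\etr\{-\Omega R(\alpha)/2\}f(\alpha),\quad R(\alpha)=S+(\Alpha-\hat\Alpha)^\tsp G(\Alpha-\hat\Alpha).
\end{equation}
Let $T=\Omega\otimes G$, $B=C+T$ and $u=B^{-1}C\delta$. The vector $u$ minimizes $x^\tsp Tx+(x-\delta)^\tsp C(x-\delta)$ over $x$, and the minimum $b(\Omega)$ lies in $[0,\kappa]$. Hence
\begin{equation}\label{eq:marg}
 \pi(\Omega)\propto|\Omega|^{N/2}\etr(-\Omega S/2)L(\Omega),\qquad L(\Omega)=|B|^{-1/2}e^{-b(\Omega)/2}.
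\end{equation}
Since $|B|\ge|C|$ and $|B|\ge|\Omega|^k|G|^r$, this is at most a multiple of a Wishart density with $\nu$ or $\nu-s$ degrees of freedom. Thus the posterior is proper and, by Lemma \ref{lem:wishart},
\begin{equation}\label{eq:mom}
 \E\Vert\Sigma\Vert^j<\infty\quad\text{whenever } 0<2j<N-s+2 .
\end{equation}
Expectations refer to the posterior unless stated otherwise.

\section{A collapsed Gibbs sampler}\label{sec:collapsed}

Let $\rW^{-1}(R,\nu)$ denote the inverse Wishart distribution with scale $R$ and $\nu$ degrees of freedom. Given $\theta^h$, the sampler
\begin{enumerate}
 \item draws $\Sigma^{h+1}$ from $\rW^{-1}(R(\alpha^h),\nu)$;
 \item draws $\alpha^{h+1}$ from $\rN(\hat\alpha+u,B^{-1})$, with $u$ and $B$ evaluated at $\Sigma^{h+1}$;
 \item draws $\Beta^{h+1}$ from its full conditional distribution.
\end{enumerate}
The sequences $\{\alpha^h\}$ and $\{\Sigma^h\}$ are reversible Markov chains. Their operators $K_\Alpha$ and $K_\Sigma$ are positive semi-definite, and on mean zero square integrable functions both have norm
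\[
 \rho=\sup_\psi\frac{\var\E\{\psi(\alpha)\mid\Sigma\}}{\var\psi(\alpha)}=\sup_g\frac{\var\E\{g(\Sigma)\mid\alpha\}}{\var g(\Sigma)},
\]
the squared maximal correlation of $\alpha$ and $\Sigma$ \cite{LWK}. The three lemmas in this section are proved in Appendix \ref{app:main}. The first is the standard equivalence of $L^2$ and total variation rates \cite{RR97}, with an explicit constant.

\begin{lem}\label{lem:tv}
 We have $\rho^\star=\rho$. Moreover, $\Vert K_C^h(\theta,\cdot)-\Pi\Vert_{TV}\le M(\theta)\rho^{h-1}$ for all $\theta$ and $h\ge1$, where
 \[
  M(\theta)=\left(\frac{|R(\alpha)|}{|S|}\right)^{\nu/2}e^{\kappa/4}\left(1+\frac{\nu}{N-s+1}\right)^{rs/4}.
 \]
\end{lem}

For a symmetric $r\times r$ matrix $H$, define
\[
 \cI_\Omega(H)=\var[\tr\{HR(\alpha)\}/2\mid\Omega],\qquad\cJ_\Omega(H)=\frac N2\tr(\Sigma H\Sigma H).
\]
By \eqref{eq:joint}, the distributions of $\alpha$ given $\Omega$ form an exponential family with Fisher information $\cI_\Omega$, and the Hessian of $-\log\pi(\Omega)$ is $\cJ_\Omega-\cI_\Omega$. The ratio $\cI_\Omega/\cJ_\Omega$ is the fraction of missing information. Its value at the mode governs the EM algorithm \cite{DLR} and, under a normal approximation, the Gibbs sampler \cite{SR99}. The next two lemmas relate it to $\rho$ without any approximation.

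\begin{lem}\label{lem:upper}
 Let $\cK\subseteq\SPD{r}$ be a nonempty open convex set of values of $\Omega$, and let $\lambda\in(0,1)$ and $\eta\in[0,1)$. Suppose that $\cI_\Omega\le\lambda\cJ_\Omega$ on $\cK$ and that some positive function $V$ satisfies $K_\Sigma V\le\eta V$ outside $\cK$. Then
 \[
  \rho\le\lambda+\frac{\eta}{1-\eta}.
 \]
 In particular, $\rho\le\lambda$ if $\cK=\SPD{r}$.
\end{lem}

\begin{lem}\label{lem:lower}
 If $N>s+2$, then for every nonzero $v\in\R{r}$,
 \[
  \rho\ge\frac{\E\var\{v^\tsp R(\alpha)v\mid\Sigma\}}{2N\,\E(v^\tsp\Sigma v)^2}.
 \]
\end{lem}

The passage from a Poincar\'e inequality to a bound on the maximal correlation is known for Gaussian conditionals \cite{CCSW, KO24}, and for exponential tilts from the work of Gu, Shi and Tian \cite{GST}. The case $\cK=\SPD{r}$ of Lemma \ref{lem:upper} is in essence that principle combined with the Brascamp--Lieb inequality, and we do not claim it as new. Our contributions are the sharp bound on $\cI_\Omega$ in Section \ref{sec:geo}, and the localization to $\cK$ by a drift function that remains effective when $r$ is comparable to $N$.

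\section{Geometric ergodicity}\label{sec:geo}

In this section the data are fixed. Factor $G=\Gamma^\tsp\Gamma$ with $\Gamma\in\R{s\times k}$ and let $\Phi=\Omega^{1/2}\otimes\Gamma$, so that $T=\Phi^\tsp\Phi$. Given $\Sigma$, the vector
\[
 z=\Phi(\alpha-\hat\alpha)=\vecop\{\Gamma(\Alpha-\hat\Alpha)\Omega^{1/2}\}
\]
is normal with covariance $P=\Phi B^{-1}\Phi^\tsp$ and mean $\mu=\Phi u$. Write $\mu=\vecop(\Xi)$ with $\Xi\in\R{s\times r}$.

\begin{lem}\label{lem:cond}
 For every $\Sigma\in\SPD{r}$:
 \begin{enumerate}
  \item $0\preceq P\preceq I$, and $\mu=(P-P^2)^{1/2}w$ for some $w$ with $\Vert w\Vert^2\le\kappa$;
  \item $\Vert\Xi\Vert^2\le\kappa_\circ/4$;
  \item if $G$ is invertible and $\omega_\Sigma=\Vert C^{1/2}T^{-1}C^{1/2}\Vert$, then $P\succeq(1+\omega_\Sigma)^{-1}I$ and $\Vert\mu\Vert^2\le\omega_\Sigma\kappa$.
 \end{enumerate}
\end{lem}

\begin{proof}
 Let $F=\Phi B^{-1}C^{1/2}$. Then $\mu=FC^{1/2}\delta$ and
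 \[
  FF^\tsp=\Phi B^{-1}(B-\Phi^\tsp\Phi)B^{-1}\Phi^\tsp=P-P^2 .
 \]
 This gives $0\preceq P\preceq I$, and the polar decomposition of $F$ gives the rest of the first claim. For the third claim, $P^{-1}=I+\Phi^{-\tsp}C\Phi^{-1}\preceq(1+\omega_\Sigma)I$, and so $P-P^2\preceq I-P\preceq\omega_\Sigma I$.

 The first claim implies $\Vert\Xi\Vert^2\le\Vert\mu\Vert^2\le\kappa/4$, so only Kronecker priors remain in the second. Write $u=\vecop(U)$ and
 \begin{gather*}
  \tilde U=C_2^{1/2}UC_1^{1/2},\qquad\tilde\Delta=C_2^{1/2}\Delta C_1^{1/2},\\
  \tilde G=C_2^{-1/2}GC_2^{-1/2},\qquad\tilde\Omega=C_1^{-1/2}\Omega C_1^{-1/2}.
 \end{gather*}
 The equation $Bu=C\delta$ becomes $\tilde U+\tilde G\tilde U\tilde\Omega=\tilde\Delta$, and
 \[
  \Vert\Xi\Vert^2=\emax(U^\tsp GU\Omega)=\Vert\tilde G^{1/2}\tilde U\tilde\Omega^{1/2}\Vert^2 .
 \]
 Use eigenbases of $\tilde G$ and $\tilde\Omega$, with eigenvalues $g_j$ and $o_l$. The $(j,l)$ entry of $\tilde G^{1/2}\tilde U\tilde\Omega^{1/2}$ is then $\tilde\Delta_{jl}\sqrt{g_jo_l}/(1+g_jo_l)$. We apply a device familiar from norm inequalities \cite{BP00}: for $x>0$,
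 \[
  \frac{\sqrt x}{1+x}=\frac12\int_{-\infty}^\infty\frac{x^{\mathrm it}}{\cosh(\pi t)}\,\dd t,\qquad\text{and}\qquad\int_{-\infty}^\infty\frac{\dd t}{\cosh(\pi t)}=1 .
 \]
 Thus $2\tilde G^{1/2}\tilde U\tilde\Omega^{1/2}$ is an average of the matrices $\tilde G^{\mathrm it}\tilde\Delta\tilde\Omega^{\mathrm it}$, where we set $0^{\mathrm it}=0$. Each of these has norm at most $\Vert\tilde\Delta\Vert=\kappa_\circ^{1/2}$.
\end{proof}

For symmetric $H$, let $H_0=\Sigma^{1/2}H\Sigma^{1/2}$ and $\hat H=H_0\otimes I_s$. Then $\tr\{HR(\alpha)\}=\tr(HS)+z^\tsp\hat Hz$. The formula for the variance of a normal quadratic form gives
\begin{equation}\label{eq:info}
 \cI_\Omega(H)=\tfrac12\tr(\hat HP\hat HP)+\Vert P^{1/2}\hat H\mu\Vert^2,\qquad\cJ_\Omega(H)=\tfrac N2\Vert H_0\Vert_F^2 .
\end{equation}

\begin{lem}\label{lem:info}
 For all $\Omega\in\SPD{r}$ and symmetric $H$,
 \[
  N\cI_\Omega(H)\le\left(s+\min\{8\kappa/27,\,2\Vert\Xi\Vert^2\}\right)\cJ_\Omega(H).
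 \]
\end{lem}

\begin{proof}
 Since $0\preceq P\preceq I$, we have $\tr(\hat HP\hat HP)\le\tr(\hat H^2)=s\Vert H_0\Vert_F^2$ and
 \[
  \Vert P^{1/2}\hat H\mu\Vert\le\Vert\Xi H_0\Vert_F\le\Vert\Xi\Vert\Vert H_0\Vert_F .
 \]
 By \eqref{eq:info} and Lemma \ref{lem:cond}, it remains to show that, for all unit vectors $x$ and $w$,
 \begin{equation}\label{eq:key}
  x^\tsp P^{1/2}\hat H(P-P^2)^{1/2}w\le\sqrt{4/27}\,\Vert H_0\Vert_F .
 \end{equation}
 The left side equals $\tr(\hat HF)$, where $F$ is the symmetric part of the rank one matrix $P^{1/2}xw^\tsp(P-P^2)^{1/2}$. Such an $F$ has at most one positive eigenvalue $f_+$ and at most one negative eigenvalue $-f_-$; we set $f_\pm=0$ if the eigenvalue is absent. Let $h_+=\max\{\emax(H_0),0\}$ and $h_-=\max\{-\emin(H_0),0\}$. Because $\hat H$ and $H_0$ have the same set of eigenvalues,
 \[
  \tr(\hat HF)\le f_+h_++f_-h_-\le\Vert F\Vert_F\Vert H_0\Vert_F .
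 \]
 In an eigenbasis of $P$, with eigenvalues $p_i\in[0,1]$,
 \[
  F_{ij}=\tfrac12\sqrt{p_ip_j}\left(\sqrt{1-p_j}\,x_iw_j+\sqrt{1-p_i}\,x_jw_i\right).
 \]
 The Cauchy--Schwarz inequality gives
 \[
  F_{ij}^2\le\tfrac14p_ip_j(2-p_i-p_j)(x_i^2w_j^2+x_j^2w_i^2).
 \]
 The three nonnegative numbers $p_i$, $p_j$ and $2-p_i-p_j$ sum to $2$, so their product is at most $8/27$. Summing over $i$ and $j$ yields $\Vert F\Vert_F^2\le4/27$, which proves \eqref{eq:key}.
\end{proof}

These lemmas combine to give the section's main theorem.

\begin{thm}\label{thm:finite}
 The geometric convergence rate satisfies
 \[
  \rho^\star\le\bar\rho:=\frac{s+\min\{8\kappa/27,\ \kappa_\circ/2\}}{N},
 \]
 and $\Vert K_C^h(\theta,\cdot)-\Pi\Vert_{TV}\le M(\theta)\bar\rho^{\,h-1}$ with $M$ as in Lemma \ref{lem:tv}. If $C=0$ and $N>k+2$, then $\rho^\star=\bar\rho=k/N$.
\end{thm}

\begin{proof}
 Lemmas \ref{lem:cond} and \ref{lem:info} give $\cI_\Omega\le\bar\rho\cJ_\Omega$ on all of $\SPD{r}$. If $\bar\rho<1$, Lemma \ref{lem:upper} then gives $\rho\le\bar\rho$, and if $\bar\rho\ge1$ this inequality is trivial. Now apply Lemma \ref{lem:tv}. If $C=0$, then $P=I$ and $\mu=0$, so $\var\{v^\tsp R(\alpha)v\mid\Sigma\}=2k(v^\tsp\Sigma v)^2$. Lemma \ref{lem:lower} gives $\rho\ge k/N$.
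\end{proof}

The theorem involves no bounds on the eigenvalues of the data. For fixed dimensions and prior it shows that $\rho^\star\to0$ as soon as $\Vert\hat\alpha\Vert^2=o(n)$. This allows for unit roots, which the eigenvalue condition in \cite{EJ} excludes.

The theorem also covers a fixed sample size. Suppose $m=0$, and let $\hat\Alpha$ be the least squares solution of minimum norm. If $g$ is the smallest positive eigenvalue of $G$, then $\kappa\le\Vert C\Vert\Vert Y\Vert_F^2/g$. Since also $s\le n-p$,
\[
 \rho^\star\le\frac{n-p+8\Vert C\Vert\Vert Y\Vert_F^2/(27g)}{n-p+(a-2r-2)} .
\]
When $a>2r+2$, the rate therefore stays away from one as $q\to\infty$, provided $\Vert C\Vert/g\to0$.

The term $\kappa_\circ$ matters for shrinkage priors. If $\delta$ behaves like a draw from $\rN(0,C^{-1})$, then $\kappa$ is of order $kr$, whereas for a Kronecker prior $\kappa_\circ$ is only of order $k$.

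\section{Asymptotic stability}\label{sec:asy}

We now assume that $G$ is positive definite, so that $s=k$. The weight of the prior relative to the data is measured by
\[
 \omega=N^{-1}\Vert C^{1/2}(S\otimes G^{-1})C^{1/2}\Vert .
\]
It is convenient to standardize by the maps
\[
 \Alpha\mapsto\sqrt N\,G^{1/2}(\Alpha-\hat\Alpha)S^{-1/2},\qquad\Sigma\mapsto NS^{-1/2}\Sigma S^{-1/2}.
\]
These leave $\rho$, $\kappa$, $\kappa_\circ$ and total variation distances unchanged, and they map Kronecker priors to Kronecker priors. In the new coordinates,
\begin{equation}\label{eq:std}
 \Gamma=G=I_k,\quad\hat\Alpha=0,\quad R(\alpha)=NI_r+\Alpha^\tsp\Alpha,\quad\Vert C\Vert=\omega,\quad\omega_\Sigma\le\omega\Vert\Sigma\Vert .
\end{equation}
We use these coordinates everywhere in this section except in Corollary \ref{cor:asy} and where noted. Our main condition is that, for some $\veps\in(0,1)$,
\begin{equation}\label{eq:cond}
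 k+\kappa_\circ/4\le(1-\veps)N .
\end{equation}

The drift function is a high moment of the quadratic form of $\Sigma$. Let $j=\lfloor\veps N/12\rfloor$, let $\dd v$ be the uniform distribution on the unit sphere of $\R{r}$, and define
\[
 V(\Sigma)=\int(v^\tsp\Sigma v)^j\,\dd v,\qquad c_0=e(2+24/\veps).
\]

\begin{lem}\label{lem:drift}
 If \eqref{eq:cond} holds and $j\ge3$, then
 \begin{enumerate}
  \item $\Vert\Sigma\Vert\le c_0V(\Sigma)^{1/j}$;
  \item $(K_\Sigma V)^{1/j}\le2+(1-\veps/2)V^{1/j}$;
  \item $\E V(\Sigma^h)\le(4/\veps)^j$ for all $h\ge1$, both for the stationary chain and for the chain with $\alpha^0=\hat\alpha$.
 \end{enumerate}
\end{lem}

\begin{proof}
 By rotation invariance, $V(\Sigma)\ge\Vert\Sigma\Vert^j\int v_1^{2j}\,\dd v$, and
 \[
  \int v_1^{2j}\,\dd v=\prod_{i=0}^{j-1}\frac{2i+1}{r+2i}\ge\frac{j!}{(r+2j)^j}\ge\{e(2+r/j)\}^{-j}.
 \]
 Since $r\le k\le N$ and $j\ge\veps N/24$, the first claim follows.

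 Fix a unit vector $v$ and put $\sigma=v^\tsp\Sigma v$. Given $\Sigma$, the vector $\Alpha v=(v^\tsp\Sigma^{1/2}\otimes I_k)z$ is normal. By Lemma \ref{lem:cond}, its covariance is at most $\sigma I_k$ and its mean has squared norm at most $\sigma\kappa_\circ/4$. If $\Sigma'$ is the next iterate, Lemma \ref{lem:wishart} gives $v^\tsp\Sigma'v=(N+\Vert\Alpha v\Vert^2)/\chi^2_{N+2}$, with the denominator independent of $\Alpha$. Also, $\E(\chi^2_{N+2})^{-j}\le(N-2j)^{-j}$. Hence, by Lemma \ref{lem:chisq},
 \[
  \left[\E\{(v^\tsp\Sigma'v)^j\mid\Sigma\}\right]^{1/j}\le\frac{N+(k+\kappa_\circ/4+4j)\sigma}{N-2j}\le\frac{1+(1-2\veps/3)\sigma}{1-\veps/6}.
 \]
 The right side is at most $2+(1-\veps/2)\sigma$. Minkowski's inequality with respect to $\dd v$ gives the second claim.

 Another application of Minkowski's inequality shows that $x_h=\{\E V(\Sigma^h)\}^{1/j}$ satisfies $x_{h+1}\le2+(1-\veps/2)x_h$. For the stationary chain, $x_h$ is constant, and it is finite by \eqref{eq:mom}; hence it is at most $4/\veps$. If $\alpha^0=\hat\alpha$, then $x_1\le N/(N-2j)\le2$, and induction gives $x_h\le4/\veps$.
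\end{proof}

Let $\ell=8c_0/\veps$ and $\cK=\{\Omega:\Omega\succ I_r/\ell\}$. This open convex set corresponds to $\Vert\Sigma\Vert<\ell$, and $V^{1/j}\ge8/\veps$ outside it. Put
\[
 \zeta=\omega(1+\kappa/k).
\]
To bound the mixing time, we combine a contractive coupling with a one-step bound in total variation, a strategy used in \cite{QH22, RR02}. The normal vectors are generated by perturbing a linear system, as in \cite{PY10}.

\begin{lem}\label{lem:couple}
 Suppose $\ell\zeta\le1/2$. One step of the sampler from $\Alpha$ and one step from $\tilde\Alpha$ can be coupled so that the new states $(\Sigma',\Alpha')$ and $(\tilde\Sigma',\tilde\Alpha')$ satisfy
 \[
  \E\left[\Vert\Alpha'-\tilde\Alpha'\Vert_F^2\,1\{\Vert\Sigma'\Vert,\Vert\tilde\Sigma'\Vert<\ell\}\right]\le(1+c\sqrt\zeta)\frac kN\Vert\Alpha-\tilde\Alpha\Vert_F^2,
 \]
 where $c$ depends only on $\veps$. Moreover, the laws of $\Sigma'$ and $\tilde\Sigma'$ are at total variation distance at most $\{\nu/(2N)\}^{1/2}\Vert\Alpha-\tilde\Alpha\Vert_F$.
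\end{lem}

\begin{proof}
 Draw $\Psi\sim\rW^{-1}(I_{r+k},\nu+k)$ and set $\Lambda=[\sqrt NI_r,\Alpha^\tsp]\Psi^{1/2}$ and $\Sigma'=\Lambda\Lambda^\tsp$. Define $\tilde\Lambda$ and $\tilde\Sigma'$ from $\tilde\Alpha$ with the same $\Psi$. By Lemma \ref{lem:wishart}, $\Sigma'$ and $\tilde\Sigma'$ have the required laws and $\E\Psi=I/N$. Hence
 \begin{equation}\label{eq:lam}
  \E\Vert\Lambda-\tilde\Lambda\Vert_F^2=\Vert\Alpha-\tilde\Alpha\Vert_F^2/N .
 \end{equation}
 Now condition on $\Psi$, and evaluate $T$, $B$ and $u$ at $\Sigma'$, so that $T^{-1}=\Sigma'\otimes I_k$. Let $\xi_1$ and $\xi_2$ be independent standard normal vectors, and let $x$ solve
 \[
  (I+T^{-1}C)x=(\Lambda\otimes I_k)\xi_1+T^{-1}(C\delta+C^{1/2}\xi_2).
 \]
 Then $x$ has mean $u$ and covariance $B^{-1}(T+C)B^{-1}=B^{-1}$, so we may take $\vecop(\Alpha')=x$. Define $\tilde u$ and $\tilde x=\vecop(\tilde\Alpha')$ from $\tilde\Lambda$ in the same way, with the same $\xi_1$ and $\xi_2$. Subtracting the two equations gives
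 \begin{align*}
  (I+T^{-1}C)(x-\tilde x)&=\{(\Lambda-\tilde\Lambda)\otimes I_k\}\xi_1\\
  &\quad+\{(\Sigma'-\tilde\Sigma')\otimes I_k\}\{C(\delta-\tilde u)-C(\tilde x-\tilde u)+C^{1/2}\xi_2\}.
 \end{align*}
 Suppose $\Vert\Sigma'\Vert,\Vert\tilde\Sigma'\Vert<\ell$, and put $d=\Vert\Lambda-\tilde\Lambda\Vert_F$. Then $\Vert\Sigma'-\tilde\Sigma'\Vert_F\le2\sqrt\ell\,d$ and $\Vert(I+T^{-1}C)^{-1}\Vert\le(1-\ell\omega)^{-1}$. The bound $b\le\kappa$ gives $\Vert C(\delta-\tilde u)\Vert^2\le\omega\kappa$. The centered vectors $C(\tilde x-\tilde u)$ and $C^{1/2}\xi_2$ have covariances at most $\ell\omega^2I\preceq\omega I$ and $\omega I$, respectively. The triangle inequality in $L^2$ now yields
 \[
  \{\E(\Vert x-\tilde x\Vert^2\mid\Psi)\}^{1/2}\le\frac{\sqrt k+2\sqrt{\ell\omega}(\sqrt\kappa+2\sqrt k)}{1-\ell\omega}\,d .
 \]
 The square of the right side is at most $(1+c\sqrt\zeta)kd^2$. With \eqref{eq:lam}, this proves the first claim.

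 For the second claim, let $\Alpha_t$, $t\in[0,1]$, be the segment from $\Alpha$ to $\tilde\Alpha$. Put $R_t=NI_r+\Alpha_t^\tsp\Alpha_t$, and let $f_t$ be the Wishart density with scale $R_t^{-1}$ and $\nu$ degrees of freedom. The Fisher information for $t$ is $(\nu/2)\Vert R_t^{-1/2}\dot R_tR_t^{-1/2}\Vert_F^2$. Since $\Vert\Alpha_tR_t^{-1/2}\Vert\le1$ and $\Vert R_t^{-1/2}\Vert\le N^{-1/2}$, it is at most $2\nu\Vert\Alpha-\tilde\Alpha\Vert_F^2/N$. By the Cauchy--Schwarz inequality, $\int|\partial_tf_t|$ is at most the square root of the information. Integrating over $t$ and dividing by two completes the proof.
\end{proof}

We can now identify the rate. The constants below do not depend on $n$, $p$, $q$, $r$, the data or the prior.

\begin{thm}\label{thm:asy}
 For every $\veps\in(0,1)$ there are $c_1,c_2>0$ such that the following holds. If $G$ is positive definite, $k+\kappa_\circ/4\le(1-\veps)N$ and $N\ge c_1$, then
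 \[
  (1-c_1\omega)\frac kN\le\rho^\star\le(1+c_1\zeta)\frac kN+e^{-c_2N}.
 \]
 If in addition $\zeta\le1/c_1$ and $\alpha^0=\hat\alpha$, then for all $h\ge1$,
 \[
  \Vert K_C^{h+1}(\theta^0,\cdot)-\Pi\Vert_{TV}\le c_1\sqrt{Nr}\left\{(1+c_1\sqrt\zeta)\frac kN\right\}^{h/2}+he^{-c_2N}.
 \]
\end{thm}

\begin{proof}
 Take $c_1\ge\max\{36/\veps,2\ell\}$, so that $j\ge3$ and $N>k+2$. We enlarge $c_1$ and shrink $c_2$ as needed.

 On $\cK$, Lemma \ref{lem:cond} and \eqref{eq:std} give $\Vert\Xi\Vert^2\le\Vert\mu\Vert^2\le\ell\omega\kappa$. By Lemma \ref{lem:info}, $\cI_\Omega\le\lambda\cJ_\Omega$ on $\cK$ with $\lambda=(k+2\ell\omega\kappa)/N$. Outside $\cK$ we have $2\le(\veps/4)V^{1/j}$, so Lemma \ref{lem:drift} gives $K_\Sigma V\le\eta V$ with
 \[
  \eta=(1-\veps/4)^j\le\exp(-\veps^2N/96).
 \]
 The upper bound on $\rho^\star$ follows from Lemma \ref{lem:upper} if $\lambda<1$, and it is trivial otherwise.

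 For the lower bound, fix a unit vector $v$ and let $\sigma=v^\tsp\Sigma v$. Taking $H=vv^\tsp$ in \eqref{eq:info} and using $P\succeq(1+\omega_\Sigma)^{-1}I$,
 \[
  \var\{v^\tsp R(\alpha)v\mid\Sigma\}\ge\frac{2k\sigma^2}{(1+\omega_\Sigma)^2}\ge2k(\sigma^2-2\omega\Vert\Sigma\Vert^3).
 \]
 We have $\E\sigma=\E\{v^\tsp R(\alpha)v\}/N\ge1$, so $\E\sigma^2\ge1$. Lemma \ref{lem:drift} gives $\E\Vert\Sigma\Vert^3\le(4c_0/\veps)^3$. The bound now follows from Lemma \ref{lem:lower}.

 For the last claim, use Lemma \ref{lem:couple} at every step to couple the chain to a stationary copy $\{(\tilde\Sigma^i,\tilde\Alpha^i)\}$. Let $\mathcal E$ be the event that $\Vert\Sigma^i\Vert,\Vert\tilde\Sigma^i\Vert<\ell$ for $1\le i\le h$. By Lemma \ref{lem:drift} and Markov's inequality, $\mathcal E$ fails with probability at most $2h2^{-j}$. Iterating Lemma \ref{lem:couple} from $\Alpha^0=0$ gives
 \[
  \E\left(\Vert\Alpha^h-\tilde\Alpha^h\Vert_F^2\,1_{\mathcal E}\right)\le\{(1+c\sqrt\zeta)k/N\}^h\,\E\Vert\tilde\Alpha^0\Vert_F^2 .
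 \]
 Under the posterior,
 \[
  \E\Vert\Alpha\Vert_F^2\le\E\tr R(\alpha)=N\E\tr\Sigma\le Nr\{\E V(\Sigma)\}^{1/j}\le4Nr/\veps .
 \]
 The second part of Lemma \ref{lem:couple}, with $\nu\le3N$, now gives the stated bound for the distance between the law of $\Sigma^{h+1}$ and its posterior. Steps 2 and 3 of the sampler apply a fixed kernel to $\Sigma^{h+1}$, and so cannot increase this distance.
\end{proof}

In the following corollary we return to the original coordinates. The quantities $p$, $q$, $r$ and all hyperparameters may depend on $n$.

\begin{corol}\label{cor:asy}
 Suppose $N\to\infty$ and that there are constants $M\ge1$ and $\veps\in(0,1)$ such that, for all large $n$,
 \begin{enumerate}
  \item[(a)] $\Vert C\Vert\le M$, $\Vert D\Vert\le Mn$ and $\Vert m\Vert^2\le Mr$;
  \item[(b)] the eigenvalues of $[Y,Z,X]^\tsp[Y,Z,X]/n$ lie in $[M^{-1},M]$;
  \item[(c)] $qr\le(1-\veps)N$;
  \item[(d)] either $r\le\veps N/(2M^3)$, or the prior is a Kronecker prior and $\Vert\bar\Alpha\Vert\le M$.
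 \end{enumerate}
 Then $\rho^\star=(qr/N)\{1+O(N^{-1})\}$. Moreover, the chain with $\alpha^0=\hat\alpha$ is within any fixed total variation distance of $\Pi$ after
 \[
  \frac{\log(Nr)}{\log\{N/(qr)\}}+O(1)
 \]
 steps. The implied constants depend only on $M$, $\veps$ and that distance.
\end{corol}

\begin{proof}
 The matrices $G$ and $S-D$ are Schur complements in principal submatrices of $[Y,Z,X]^\tsp[Y,Z,X]$. By (b), their eigenvalues are at least $n/M$. Also $S\preceq2MnI$ and $\hat\Alpha^\tsp G\hat\Alpha\preceq Y^\tsp Y\preceq MnI$, so $\Vert\hat\Alpha\Vert\le M$. It follows that $\omega\le2M^3/N$ and $\kappa\le4M^3r\le4M^3k$, whence $\zeta=O(N^{-1})$.

 Under the second alternative in (d) we have $\kappa_\circ\le4M^3$. Under either alternative, therefore, \eqref{eq:cond} holds for large $n$ with $\veps/2$ in place of $\veps$. Both claims follow from Theorem \ref{thm:asy}; for the second, note that $\log(N/k)\ge\veps$, so only $h=O(\log N)$ need be considered.
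\end{proof}

The corollary is deterministic. For random data its conclusions hold almost surely, or with probability tending to one, whenever its conditions do. If the dimensions and the prior are fixed, then (a), (c) and (d) are automatic. The hypotheses of \cite[Theorem 5.3]{EJ} thus imply $\rho^\star=qr/N+O(n^{-2})$ almost surely.

\subsection{Examples}

The example in \cite{EJ} has $r=10$, $q=p=1$, $a=0$, $C=I$, $m=0$ and $D=0$. For it, Theorem \ref{thm:finite} gives
\[
 \rho^\star\le\frac{10+8\Vert\hat\Alpha\Vert_F^2/27}{n-23}.
\]
At the limiting value $\Vert\hat\Alpha\Vert_F^2\approx2.6$ reported there, this is about $10.8/(n-23)$, while Corollary \ref{cor:asy} shows that the true rate is $10/(n-23)+O(n^{-2})$.

Our second example shows that the constants $8/27$ in Theorem \ref{thm:finite} and $1/4$ in Theorem \ref{thm:asy} cannot be improved. In the coordinates \eqref{eq:std}, consider the prior
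\begin{equation}\label{eq:rank1}
 f(\alpha)=\exp\{-(\sqrt\omega\,\Alpha_{11}-\sqrt\kappa)^2/2\}.
\end{equation}
Here $\omega>0$ and $\kappa>0$ can be chosen freely, and they agree with the earlier definitions of these symbols.

\begin{prop}\label{prop:sharp}
 Take any sequence of data sets with $G$ positive definite, $N\to\infty$ and $k/N\to\beta<1$. Use the prior \eqref{eq:rank1} with $\kappa/N\to\tau\in(0,\infty)$.
 \begin{enumerate}
  \item If $\beta+8\tau/27<1$, there is a fixed $\omega$ for which $\rho^\star\to\beta+8\tau/27$.
  \item If $\beta+8\tau/27>1$, there are fixed $\omega$ and $c>0$ for which $1-\rho^\star\le e^{-cN}$ for all large $n$.
  \item If $\beta+\tau/4>1$ and $\omega\to0$, there is a $c>0$ for which $1-\rho^\star\le e^{-cN}$ for all large $n$.
 \end{enumerate}
 The conclusions persist if $C$ is made positive definite by adding $t_nI$, with $t_n>0$ small enough.
\end{prop}

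\begin{proof}
 Let $\sigma=\Sigma_{11}$ and $y=\omega\sigma$. Under a flat prior, the first column of $\Alpha$ given $\Sigma$ is $\rN(0,\sigma I_k)$, and \eqref{eq:rank1} involves only its first entry. Under \eqref{eq:rank1}, therefore, the entries of this column are conditionally independent, $\Alpha_{i1}\sim\rN(0,\sigma)$ for $i\ge2$, and
 \[
  \sqrt\omega\,\Alpha_{11}\sim\rN(\sqrt\kappa\,\bar y,\ \bar y),\qquad\bar y=y/(1+y).
 \]
 By Lemma \ref{lem:wishart}, one step of the chain takes $y$ to
 \begin{equation}\label{eq:rec}
  y'=\frac{\omega N+y\chi^2_{k-1}+(\sqrt\kappa\,\bar y+\sqrt{\bar y}\,\xi)^2}{\chi^2_{N+2}},
 \end{equation}
 where $\xi$ is standard normal and the three random variables are independent. Define
 \[
  \varphi(y)=(1-\beta)y-\frac{\tau y^2}{(1+y)^2},\qquad\text{so that}\qquad\varphi'(y)=1-\beta-\frac{2\tau y}{(1+y)^3}.
 \]
 The derivative is smallest at $y=1/2$, where it equals $1-\beta-8\tau/27$.

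 In case 1, $\varphi$ is strictly increasing, and we take $\omega=\varphi(1/2)>0$. The conditional distribution above gives
 \[
  \var\{R(\alpha)_{11}\mid\Sigma\}\ge2\sigma^2\{k-1+2\kappa y/(1+y)^3\}.
 \]
 By Lemma \ref{lem:lower}, $\rho^\star$ is at least the mean of $\{k-1+2\kappa y/(1+y)^3\}/N$ under the posterior of $y$ reweighted by $y^2$. Under a flat prior, $\sigma\sim N/\chi^2_{N-k+2}$. Integrating \eqref{eq:rank1} against $\rN(0,\sigma)$ therefore shows that the reweighted density is proportional to
 \[
  y^{-(N-k)/2}(1+y)^{-1/2}\exp\left\{-\frac{\omega N}{2y}-\frac{\kappa}{2(1+y)}\right\}=:\exp\{-N\phi_n(y)/2\}.
 \]
 The functions $\phi_n$ converge locally uniformly to
 \[
  \phi(y)=(1-\beta)\log y+\omega/y+\tau/(1+y).
 \]
 For large $n$ they exceed $\omega/(2y)$ near zero and $(1-\beta)(\log y)/2$ near infinity. Since $\phi'(y)=\{\varphi(y)-\omega\}/y^2$, the unique minimizer of $\phi$ is $1/2$, and the reweighted density concentrates there. Hence $\liminf\rho^\star\ge\beta+8\tau/27$. Theorem \ref{thm:finite} gives the reverse inequality.

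 In cases 2 and 3 we choose $0<y_1<y_2$ such that
 \begin{equation}\label{eq:trap}
  \varphi(y_2)<\omega_\infty<\varphi(y_1),\qquad\omega_\infty=\lim\omega .
 \end{equation}
 In case 2, $\varphi'(0)>0>\varphi'(1/2)$. Let $y_1$ maximize $\varphi$ on $[0,1/2]$, let $y_2=1/2$, and take $\omega$ strictly between $\max\{0,\varphi(y_2)\}$ and $\varphi(y_1)$. In case 3, $\varphi(1)<0$, so we can take $y_2=1$ and $y_1$ small.

 For fixed $t\in(0,1)$ and large $n$, the inequalities
 \[
  |\chi^2_{k-1}/N-\beta|\le t,\qquad|\xi|\le t\sqrt N,\qquad|\chi^2_{N+2}/N-1|\le t
 \]
 hold simultaneously with probability at least $1-e^{-c'N}$, for some $c'>0$. Write $\tau_n=\kappa/N$ and $\bar y_i=y_i/(1+y_i)$. On that event, \eqref{eq:rec} gives
 \begin{align*}
  y\le y_1&\implies y'\le\{\omega+(\beta+t)y_1+(\sqrt{\tau_n}\,\bar y_1+t)^2\}/(1-t),\\
  y\ge y_2&\implies y'\ge\{\omega+(\beta-t)y_2+(\sqrt{\tau_n}\,\bar y_2-t)_+^2\}/(1+t).
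 \end{align*}
 As $n\to\infty$ and then $t\to0$, the right sides tend to $y_i+\omega_\infty-\varphi(y_i)$ for $i=1,2$. Fix $t$ small. By \eqref{eq:trap}, for large $n$ each of the disjoint sets $\{y\le y_1\}$ and $\{y\ge y_2\}$ is left in one step with probability at most $e^{-c'N}$. One of them has posterior probability at most $1/2$. Using its indicator as a test function for $K_\Sigma$ gives $1-\rho\le2e^{-c'N}$.

 Finally, fix $n$ and replace $C$ by $C+tI$. As $t\downarrow0$, the quantities $\kappa$ and $\omega$ converge to their unperturbed values, and by dominated convergence so does the posterior, in total variation. Since $\rho$ is a supremum of squared correlations of bounded functions, it is lower semicontinuous under such convergence. The lower bounds on $\rho^\star$ therefore persist, and the upper bound in case 1 follows again from Theorem \ref{thm:finite}.
\end{proof}

The proposition also shows that condition (d) cannot be deleted from Corollary \ref{cor:asy}. Take data satisfying (b) and (c), with $k/N$ convergent and $r$ proportional to $N$. In the original coordinates, let $D=0$ and
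\[
 f(\alpha)=\exp\{-(\Alpha_{11}-\sqrt{5N})^2/2\}.
\]
This prior satisfies (a). After standardizing and rotating the rows and columns of $\Alpha$, it has the form \eqref{eq:rank1} with $\kappa/N\to5$ and $\omega\to0$. By part 3, $\rho^\star$ tends to one exponentially fast.

\section{Discussion}\label{sec:disc}

Two quantities control the sampler. The first is the number of coefficients per equation relative to the degrees of freedom, $qr/N$, which is asymptotically the exact rate when the data dominate the prior. The total number of coefficients, $qr^2$, may be far larger than $n$. The second is the conflict $\kappa$. It has no first order effect for a diffuse prior with $qr+\kappa/4\le(1-\veps)N$ and $\omega\kappa=o(qr)$, but beyond the threshold $qr+\kappa/4=N$ it can trap the chain. For priors of arbitrary strength, the corresponding threshold is $qr+8\kappa/27=N$. The bound \eqref{eq:intro1} can be computed from a least squares fit before any simulation is done.

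Several questions remain open. When $\omega$ does not tend to zero, we have determined the worst case rate but not the rate for each prior. We have not shown that the coefficient $1/2$ of $\kappa_\circ$ in Theorem \ref{thm:finite} is optimal. We also do not know how far the Kronecker structure can be relaxed when $r$ is comparable to $N$ and $\Vert\bar\Alpha\Vert$ is bounded. Finally, our mixing time estimate is only an upper bound, and it would be interesting to know whether the chain has a cutoff.

\begin{thebibliography}{99}
\bibitem{ALZ} F.~Ascolani, H.~Lavenant, and G.~Zanella. Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858, 2024.
\bibitem{BP00} R.~Bhatia and K.~R. Parthasarathy. Positive definite functions and operator inequalities. \emph{Bull. London Math. Soc.}, 32:214--228, 2000.
\bibitem{BL00} S.~G. Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.}, 10:1028--1052, 2000.
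\bibitem{BL76} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.
\bibitem{BK26} A.~Brown and K.~Khare. Hyper-V uniform ergodicity of Markov chains. arXiv:2608.12738, 2026.
\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. In \emph{Conference on Learning Theory}, 2022.
\bibitem{DLR} A.~P. Dempster, N.~M. Laird, and D.~B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. \emph{J. R. Stat. Soc. B}, 39:1--38, 1977.
\bibitem{EJ} K.~O. Ekvall and G.~L. Jones. Convergence analysis of a collapsed Gibbs sampler for Bayesian vector autoregressions. \emph{Electron. J. Stat.}, 15:691--721, 2021. Theorem numbers and the example refer to arXiv:1907.03170.
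\bibitem{GST} A.~Gu, B.~Shi, and K.~Tian. Functional stochastic localization. arXiv:2602.03999, 2026.
\bibitem{KK97} K.~R. Kadiyala and S.~Karlsson. Numerical methods for estimation and inference in Bayesian VAR-models. \emph{J. Appl. Econometrics}, 12:99--132, 1997.
\bibitem{KO24} B.~Klartag and O.~Ordentlich. The strong data processing inequality under the heat flow. arXiv:2406.03427, 2024.
\bibitem{LWK} J.~S. Liu, W.~H. Wong, and A.~Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika}, 81:27--40, 1994.
\bibitem{Mui} R.~J. Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.
\bibitem{PY10} G.~Papandreou and A.~L. Yuille. Gaussian sampling by local perturbations. In \emph{Advances in Neural Information Processing Systems}, 2010.
\bibitem{QH19} Q.~Qin and J.~P. Hobert. Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. \emph{Ann. Statist.}, 47:2320--2347, 2019.
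\bibitem{QH22} Q.~Qin and J.~P. Hobert. Wasserstein-based methods for convergence complexity analysis of MCMC with applications. \emph{Ann. Appl. Probab.}, 32:124--166, 2022.
\bibitem{RS15} B.~Rajaratnam and D.~Sparks. MCMC-based inference in the era of big data: A fundamental analysis of the convergence complexity of high-dimensional chains. arXiv:1508.00947, 2015.
\bibitem{RR97} G.~O. Roberts and J.~S. Rosenthal. Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.}, 2:13--25, 1997.
\bibitem{RR02} G.~O. Roberts and J.~S. Rosenthal. One-shot coupling for certain stochastic recursive sequences. \emph{Stochastic Process. Appl.}, 99:195--208, 2002.
\bibitem{SR99} S.~K. Sahu and G.~O. Roberts. On convergence of the EM algorithm and the Gibbs sampler. \emph{Stat. Comput.}, 9:55--64, 1999.
\end{thebibliography}

\appendix

\section{Preliminaries}\label{app:prel}

The first two lemmas are quoted from the literature.

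\begin{lem}[Brascamp--Lieb \cite{BL76, BL00}]\label{lem:BL}
 Let $e^{-U}$ be a probability density on an open convex subset of $\R{d}$, where $U$ is smooth and has a positive definite Hessian. Under this density, every bounded smooth $g$ satisfies $\var g\le\E\{\nabla g^\tsp(\nabla^2U)^{-1}\nabla g\}$.
\end{lem}

\begin{lem}[{\cite[Chapter 3]{Mui}}]\label{lem:wishart}
 Let $\Psi\sim\rW^{-1}(R,c)$ be of size $d\times d$, with $c>d-1$.
 \begin{enumerate}
  \item If $F\in\R{l\times d}$ has rank $l$, then $F\Psi F^\tsp\sim\rW^{-1}(FRF^\tsp,c-d+l)$. In particular, $v^\tsp\Psi v\sim v^\tsp Rv/\chi^2_{c-d+1}$ for $v\ne0$, and $\E\Psi=R/(c-d-1)$ if $c>d+1$.
  \item If $\Omega$ and $\Omega'$ are independent copies of $\Psi^{-1}$, then $|\Omega'|/|\Omega+\Omega'|$ is distributed as a product of independent $\mathrm{Beta}((c-i+1)/2,c/2)$ variables, $i=1,\dots,d$.
 \end{enumerate}
\end{lem}

\begin{lem}\label{lem:chisq}
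 If $x\in\R{k}$ is normal with mean $\mu$ and covariance at most $I_k$, then $(\E\Vert x\Vert^{2j})^{1/j}\le k+\Vert\mu\Vert^2+4j$ for every integer $j\ge1$.
\end{lem}

\begin{proof}
 By Jensen's inequality, adding independent centered noise can only increase the moment. We may therefore assume that the covariance is $I_k$. Put $a_i=\E\Vert x\Vert^{2i}$, $b_0=0$, and $b_i=\E(\Vert x\Vert^{2i-2}\mu^\tsp x)$ for $i\ge1$. Gaussian integration by parts gives
 \[
  a_i=(k+2i-2)a_{i-1}+b_i,\qquad b_i=\Vert\mu\Vert^2a_{i-1}+(2i-2)b_{i-1}.
 \]
 The first identity implies $b_i\le a_i$ for all $i$. Hence $a_i\le(k+\Vert\mu\Vert^2+4i-4)a_{i-1}$, and the claim follows by induction.
\end{proof}

\section{Main results}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:tv}]
 Let $f_0$ be the Wishart density with scale $S^{-1}$ and $\nu$ degrees of freedom, and let $\E_0$ denote expectation with $\Omega$ and $\Omega'$ drawn independently from $f_0$. By \eqref{eq:marg}, the marginal posterior density is $f_0L/\E_0L$. Since $R(\alpha)\succeq S$, we have $\pi(\Omega\mid\alpha)\le(|R(\alpha)|/|S|)^{\nu/2}f_0(\Omega)$. Hence
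 \[
  \int\frac{\pi(\Omega\mid\alpha)^2}{\pi(\Omega)}\,\dd\Omega\le\left(\frac{|R(\alpha)|}{|S|}\right)^\nu\E_0\frac{L(\Omega')}{L(\Omega)} .
 \]
 Put $\Omega_t=\Omega'+t\Omega$, and let $P_t\preceq I$ be the matrix $P$ of Lemma \ref{lem:cond} at $\Omega_t$. Then
 \[
  \frac{\dd}{\dd t}\log|C+\Omega_t\otimes G|=\tr\{P_t(\Omega_t^{-1/2}\Omega\Omega_t^{-1/2}\otimes I_s)\}\le s\,\frac{\dd}{\dd t}\log|\Omega_t| .
 \]
 Integrate over $t\in[0,1]$, and use $|C+\Omega\otimes G|\le|C+\Omega_1\otimes G|$ and $0\le b\le\kappa$, to get
 \[
  L(\Omega')/L(\Omega)\le e^{\kappa/2}(|\Omega+\Omega'|/|\Omega'|)^{s/2}.
 \]
 For an integer $l$ with $0<l<x$, a $\mathrm{Beta}(x,y)$ variable has moment of order $-l$ at most $\{1+y/(x-l)\}^l$. We apply this with $l=\lceil s/2\rceil$, $y=\nu/2$ and $x\ge(N+2)/2$. Jensen's inequality and Lemma \ref{lem:wishart} then give
 \[
  \E_0(|\Omega+\Omega'|/|\Omega'|)^{s/2}\le\{1+\nu/(N-s+1)\}^{rs/2}.
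 \]
 Thus the density of $\Sigma^1$ with respect to its posterior has $L^2$ norm at most $M(\theta)$. By reversibility, the corresponding density of $\Sigma^h$ is within $M(\theta)\rho^{h-1}$ of one in $L^2$. Since $\theta^h$ is obtained from $\Sigma^h$ by a kernel that maps the posterior of $\Sigma$ to $\Pi$, the total variation bound follows, and $\rho^\star\le\rho$.

 Conversely, suppose \eqref{eq:geo} holds with rate $\rho'>0$. Let $M_0(\alpha)$ be the supremum over $h$ of $(\rho')^{-h}$ times the total variation distance from $K_\Alpha^h(\alpha,\cdot)$ to the posterior of $\alpha$. This function is finite and measurable. If $\psi$ is bounded, has mean zero and vanishes outside a sublevel set of $M_0$, then $\E(\psi K_\Alpha^h\psi)=O\{(\rho')^h\}$. The spectral measure of $\psi$ is therefore supported in $[0,\rho']$. Such $\psi$ are dense among the mean zero square integrable functions, so $\rho\le\rho'$.
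\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
 We first control the complement of $\cK$. Let $\phi(\Omega)$ be square integrable and vanish on $\cK$, and let $(\Omega,\Omega')$ be consecutive states of the stationary chain. This pair is exchangeable, so the inequality of arithmetic and geometric means gives
 \[
  \E\{\E(\phi\mid\alpha)^2\}=\E\{\phi(\Omega)\phi(\Omega')\}\le\E\left\{\phi(\Omega)^2\frac{V(\Omega')}{V(\Omega)}\right\}\le\eta\,\E\phi^2 .
 \]
 Taking $\phi=1_{\cK^c}$ and using Jensen's inequality shows that $\Pi(\cK^c)\le\eta$.

 Now let $\psi(\alpha)$ be bounded, with mean zero and variance one, and put $g(\Omega)=\E(\psi\mid\Omega)$. For $\phi=g1_{\cK^c}$ we have $\E\phi^2=\E\{\psi\,\E(\phi\mid\alpha)\}\le(\eta\,\E\phi^2)^{1/2}$. Hence $\E(g^21_{\cK^c})\le\eta$. Since $\E g=0$, it also follows that
 \[
  \{\E(g1_\cK)\}^2=\{\E(g1_{\cK^c})\}^2\le\eta\,\Pi(\cK^c)\le\eta^2 .
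 \]

 We turn to $\cK$. By \eqref{eq:joint}, $g$ is smooth, and its derivative in the direction $H$ is $\partial_Hg=-\cov[\psi,\tr\{HR(\alpha)\}/2\mid\Omega]$. On $\cK$, the Cauchy--Schwarz inequality and the hypothesis give
 \[
  (\partial_Hg)^2\le\var(\psi\mid\Omega)\,\cI_\Omega(H)\le\frac{\lambda}{1-\lambda}\var(\psi\mid\Omega)\{\cJ_\Omega(H)-\cI_\Omega(H)\}.
 \]
 The form $\cJ_\Omega-\cI_\Omega$ is the Hessian of $-\log\pi(\Omega)$, and it is positive definite on $\cK$. Applying Lemma \ref{lem:BL} to the posterior conditioned on $\cK$ therefore yields
 \[
  \E(g^21_\cK)-\frac{\{\E(g1_\cK)\}^2}{\Pi(\cK)}\le\frac{\lambda}{1-\lambda}\E\var(\psi\mid\Omega)=\frac{\lambda}{1-\lambda}(1-\E g^2).
 \]
 The left side is at least $\E g^2-\eta-\eta^2/(1-\eta)=\E g^2-\eta/(1-\eta)$. Rearranging gives $\E g^2\le\lambda+(1-\lambda)\eta/(1-\eta)$. Bounded functions are dense in $L^2$, so the same bound holds for $\rho$.
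\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
 Put $\sigma=v^\tsp\Sigma v$ and $t=v^\tsp R(\alpha)v$. Given $\alpha$, Lemma \ref{lem:wishart} says that $\sigma\sim t/\chi^2_{N+2}$. Hence
 \[
  \E(\sigma\mid\alpha)=t/N,\qquad\var(\sigma\mid\alpha)=(2/N)\E(\sigma^2\mid\alpha).
 \]
 By \eqref{eq:mom}, both $\sigma$ and $t$ are square integrable. Their squared correlation is
 \[
  \rho_1=\frac{\var t}{N^2\var\sigma}\le\rho .
 \]
 The regression of $\sigma$ on $\alpha$ is linear in $t$, so
 \[
  (2/N)\E\sigma^2=\E\var(\sigma\mid\alpha)=(1-\rho_1)\var\sigma .
 \]
 The conditional mean of $t$ given $\Sigma$ predicts $t$ at least as well as any linear function of $\sigma$, so
 \[
  \E\var(t\mid\Sigma)\le(1-\rho_1)\var t .
 \]
 Dividing the last display by the one before it gives $\E\var(t\mid\Sigma)/(2N\E\sigma^2)\le\rho_1\le\rho$.
\end{proof}

\end{document}
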